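\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\uc}{\mathbb{S}}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\0}{\varnothing}
\newcommand{\D}{\mathcal{D}}
\newcommand{\qml}{\mathrm{QML}}
\newcommand{\uml}{\mathrm{UML}}
\newcommand{\ofl}{\mathrm{OL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Dynamical generation in slices of any degree]
{Dynamical generation of parameter laminations\\ in slices of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blokh, Oversteegen and Timorin generated the non-renormalizable part of
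the quadratic minor lamination by pullbacks (``offsprings'') of the edges of the main
cardioid, and proposed to do the same in some slices of cubic laminations. We do this
in every degree, for every slice obtained by fixing critical chords and leaving one
critical set free. The offsprings of the fixed chords generate the non-renormalizable
part, and the remaining minors form copies of a unicritical minor lamination. In the
unicritical case we determine the closure of the offsprings of an arbitrary minor, and
find the smallest set of minors that generates the whole parameter lamination.
\end{abstract}

\maketitle

\section*{Introduction}

The combinatorics of the Mandelbrot set is recorded by Thurston's \emph{quadratic minor
lamination} $\qml$ \cite{thu}. This is a family of non-crossing chords of the unit disk,
called \emph{minors}, that label the laminations invariant under angle doubling. The
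polynomials $z^d+c$ have a similar model $\uml_d$, see \cite{bbs}, with $\uml_2=\qml$.

Invariant laminations are usually drawn by pulling back a few leaves. Blokh, Oversteegen
and Timorin \cite{bot} found that $\qml$ can be drawn in much the same way. By their
Theorem A, if a point behind a minor $m$ eventually maps to an endpoint of $m$, then it
is an endpoint of a minor that eventually maps onto $m$, called an \emph{offspring} of
$m$. By their Theorem B, the offsprings of the edges of the combinatorial main cardioid,
together with their limits, make up the non-renormalizable part of $\qml$.

The same paper proposes to extend these results to the slices of cubic laminations with a
fixed critical leaf $D$ studied in \cite{bopt}. The expected answer is a
non-renormalizable sublamination with copies of $\qml$ in its gaps. The leaf
$D=\ol{\frac13\frac23}$ is named as a likely case, because there the Central Strip Lemma
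survives. We prove such a description for every $D$ and in every degree. We also remove
the restriction to the main cardioid in the quadratic and unicritical cases.

\subsection*{Slices and their minors}
Fix $d\ge2$, and let $\si(x)=\si_d(x)=dx$ on $\uc=\mathbb R/\mathbb Z$. A chord is
\emph{critical} if its endpoints have the same image. By a \emph{relation} we mean an
invariant laminational equivalence relation with finite classes (see
Section~\ref{s:prelim}). Gaps are identified with their sets of vertices.

Let $\D$ be a finite, possibly empty, set of pairwise non-crossing critical chords with
no periodic endpoints. The last condition is needed for the chords to lie in classes of
a relation. The chords cut the disk into parts. If a part meets $\uc$ along the open
arcs $(x_i,y_i)$, then we call $\bigcup_i[x_i,y_i)$ a \emph{region}. The regions
partition $\uc$, and $\si$ wraps each of them around $\uc$ an integer number of times,
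its \emph{degree}. We say that $\D$ \emph{defines a slice} if exactly one region $W$ has
degree greater than one. This degree is denoted by $k$. For $t\in\uc$ put
$C_t=W\cap\si^{-1}(t)$. The point $t$ is the free critical value.

A relation \emph{belongs to the slice} if every chord of $\D$ lies in a class, and if it
has either a class containing some $C_t$ or an infinite gap of degree $k$. This class or
gap $U$ is the \emph{free critical set}, and $\si(U)$ is the \emph{value set}. An
infinite value set is a \emph{value gap}. A \emph{minor} of the slice is a
non-degenerate edge of a value set.

If $\D=\0$, then the minors are the non-degenerate leaves of $\uml_d$. If $d=3$ and
$\D=\{D\}$, then we get the slices of \cite{bopt}, and the edges of the cubic minor sets
described in \cite{bot} are minors in our sense. Those papers exclude Siegel captures,
which we allow.

\subsection*{Offsprings}
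Let $\Theta_t$ consist of $\D$ and the edges of $C_t$. It has $d$ regions, the
\emph{$t$-regions}, and $\si$ maps each of them bijectively onto $\uc$. The images of a
chord under the $d$ inverse branches are its \emph{$t$-pullbacks}. Call $t$ \emph{tame}
if $C_t$ contains no periodic point. A chord $\gamma$ \emph{persists at $t$} if its
iterated images, starting with $\gamma$, do not cross one another, and each lies in a
$t$-region until the orbit reaches a chord of $\D$ (if it ever does). Chords of $\D$
persist at every $t$.

Suppose that $a$ is tame, $\gamma$ persists at $a$, and $\si^n(a)$ is an endpoint of
$\gamma$ for some $n\ge0$. The $n$-fold $a$-pullback of $\gamma$ with endpoint $a$ is
called an \emph{offspring of $\gamma$ at $a$}. It is computed in $n$ explicit steps. For
example, the offsprings of $D=\ol{\frac13\frac23}$ with $d=3$, $n=1$ are
$\ol{\frac19\frac29}$, $\ol{\frac49\frac59}$ and $\ol{\frac79\frac89}$. Those with $n=2$
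behind $D$ are $\ol{\frac{10}{27}\frac{17}{27}}$, $\ol{\frac{11}{27}\frac{16}{27}}$ and
$\ol{\frac{13}{27}\frac{14}{27}}$.

For a leaf $m$ of $\uml_d$, let $H(m)$ be the shorter open arc that it bounds. Write
$m'\le m$, and say that $m'$ is \emph{behind} $m$, if the endpoints of $m'$ are in
$\ol{H(m)}$.

\begin{thmA}
In any slice, every offspring lies in a finite value set. If $\D=\0$, then every
offspring is itself a minor, and a minor $m$ has an offspring $\ell\le m$ at every point
of $H(m)$ that eventually maps to an endpoint of $m$.
\end{thmA}

\subsection*{Renormalization and baby laminations}
Let $\D\ne\0$. A minor is \emph{non-renormalizable} if it meets the interior of no value
gap. Let $\ofl(\D)$ be the closure of the set of all offsprings of the chords of $\D$.
It turns out that no analog of the main cardioid is needed.

\begin{thmB}
Let $\D\ne\0$ define a slice.
\begin{enumerate}
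\item The chords of $\ofl(\D)$ do not cross, and they meet the interior of no value gap.
They generate the same closed equivalence relation on $\uc$ as the non-renormalizable
minors.
\item Every value gap lies in a maximal one, and maximal value gaps have disjoint
interiors. A non-renormalizable minor either belongs to $\ofl(\D)$, or is an edge of a
maximal value gap and has its endpoints joined by a finite chain of chords of
$\ofl(\D)$. Every other minor is a diagonal of a maximal value gap.
\item Let $V=\si(U)$ be a maximal value gap. If $U$ is not periodic, then $V$ eventually
maps to a Siegel gap, and no minor is a diagonal of $V$. If $U$ is periodic, let $\xi$
collapse the edges of $V$ and semiconjugate the first return map of $V$ to $\si_k$. Then
the $\xi$-images of the minors that are diagonals of $V$ are exactly the non-degenerate
leaves of $\uml_k$.
\end{enumerate}
\end{thmB}

Thus the closed equivalence relation generated by all minors of the slice is built in
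three steps.

\emph{Step 1.} Draw the offsprings of the fixed chords.

\emph{Step 2.} Add their limits.

\emph{Step 3.} Insert a copy of $\uml_k$ into each maximal value gap whose free critical
gap is periodic. In a cubic slice with a fixed critical leaf, these are baby $\qml$s.

The chains in (2) cannot be omitted, see Subsection~\ref{ss:example}.

\subsection*{Dynamical generation of $\uml_d$}
Let $\D=\0$. Every periodic minor $r$ is an edge of a value gap $V(r)$ lying behind it.
For a minor $m$, let $\ofl(m)$ be the closure of the set of minors $\ell\le m$ with
$\si^n(\ell)=m$ for some $n\ge0$. These minors are $m$ and its offsprings at points of
$H(m)$. A periodic minor is a \emph{satellite} if it is a common edge of two gaps of
$\uml_d$.

\begin{thmC}
Let $d\ge2$.
\begin{enumerate}
\item For every minor $m$ of $\uml_d$, the non-degenerate chords of $\ofl(m)$ are exactly
the minors $m'\le m$ that meet the interior of no gap $V(r)$ with $r\le m$ periodic.
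\item For a set $S$ of minors, the closure of $\bigcup_{m\in S}\ofl(m)$ contains all
minors if and only if $S$ contains all satellites.
\end{enumerate}
\end{thmC}

Theorem B of \cite{bot} is the case of (1) in which $d=2$ and $m$ is an edge of the main
cardioid. Part (2) generates all of $\uml_d$ with one round of pullbacks and one closure.

\subsection*{Related work}
For $d-2$ generic chords of length $1/d$, the offsprings of $\D$ are the leaves of
Calegari's \emph{tautological lamination} \cite{cal1,cal2}, a model for slices of the
shift locus. He proved that these leaves do not cross, and studied the pieces of finite
depth. Theorem B identifies the closure of that lamination in terms of minors.

Our method is a combinatorial form of the correspondence between puzzles and parapuzzles
of Branner--Hubbard \cite{bh} and Yoccoz \cite{hub}. The choice of a closest image in
Lemma~\ref{l:transfer} is adapted from the derived minors of \cite{bot}, which go back
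to \cite{thu}. Proposition~\ref{p:pullback} is a version of Thurston's pullback
construction; relations attached to full critical portraits are studied in \cite{root}.
Part (3) of Theorem B is a laminational form of Douady--Hubbard tuning. The Central Strip
Lemma is used only for unicritical laminations. All our results are combinatorial, and
we do not treat families with two independent free critical sets.

\section{Laminations and slices}\label{s:prelim}

\subsection{Notation and terminology}
Chords are non-degenerate unless stated otherwise. Arcs $(a,b)$ are positively oriented,
and $(a,a)=\uc\sm\{a\}$. A chord \emph{lies in} $A\subset\uc$ if its endpoints do. Let
$A$ be closed. Its \emph{holes} are the components of $\uc\sm A$, and its \emph{edges}
are the chords bounding holes. Other chords lying in $A$ are \emph{diagonals}. The
\emph{interior} of $A$ means the interior of its convex hull. A point of $A$ is a
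\emph{left} (\emph{right}) \emph{limit point} if it is a limit of points of $A$ that
precede (follow) it. It is \emph{two-sided} if it is both.

A \emph{relation} is a closed equivalence relation $\sim$ on $\uc$ with the following
properties. The classes are finite and have disjoint convex hulls. The image of a class
$g$ is a class, and if $(x,y)$ is a hole of $g$, then $(\si x,\si y)$ is a hole of
$\si(g)$. The edges of classes are the \emph{leaves} of $\sim$. A class is periodic if
and only if it contains a periodic point. In that case all its points are periodic, and
none of its images contains a critical chord.

A family of non-crossing chords is \emph{sibling invariant} if every chord maps to a
chord of the family or to a point, every chord has a preimage in the family, and every
non-critical chord is one of $d$ disjoint chords of the family with the same image.

\begin{theorem}[{\cite[Corollary 3.20 and Theorem 4.9]{bmov}}]\label{t:bmov}
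The closure $\ol\Lambda$ of a sibling invariant family $\Lambda$ is a sibling invariant
lamination. If no leaf of $\ol\Lambda$ has exactly one periodic endpoint, then being
joined by a finite chain of leaves of $\ol\Lambda$ is a relation.
\end{theorem}

We say that $\Lambda$ \emph{generates} this relation.

\begin{theorem}[\cite{bl,kiw}]\label{t:gaps}
An infinite gap $G$ of a relation is a perfect set. Collapsing its closed holes gives a
map $\xi_G$ onto a circle $\uc_G$. The set $\si(G)$ is an infinite gap, and $\si$ induces
an orientation preserving covering $\uc_G\to\uc_{\si(G)}$, whose degree is the
\emph{degree} of $G$. Every infinite gap eventually maps to a periodic one. On the circle
of a periodic gap, the first return map is conjugate to $\si_j$ with $j\ge2$, or to an
irrational rotation (a \emph{Siegel gap}).
\end{theorem}

In particular, any diagonal of a Siegel gap crosses one of its images. All but countably
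many vertices of an infinite gap are two-sided, and a two-sided vertex is a class by
itself.

\subsection{Value sets}
Fix a slice. The $t$-regions have disjoint convex hulls, and $\si$ preserves the cyclic
order on each of them. If $R$ is a $t$-region, then the endpoints of every hole of
$\ol R$ are joined, within the closure of that hole, by a chain of chords of $\Theta_t$.
For $s\ne t$, the points of $C_s$ and $C_t$ alternate.

Let a relation of the slice have free critical set $U$ and value set $V$. Call $t\in V$
\emph{regular} if either $V$ is finite, or $t$ is two-sided and is not the image of a
chord of $\D$. If $U$ is a gap, then $U\subset\ol W$, so that $C_t\subset U$ for all
regular $t$. It follows that the free critical set is unique, and that all other infinite
gaps have degree one.

\begin{lemma}\label{l:closed}
If $t$ is regular, then $C_t\subset U$, and every $t$-pullback of a chord lying in a
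class lies in a class.
\end{lemma}

\begin{proof}
Suppose first that $C_t\subset U$, so that no leaf crosses $\Theta_t$. Let $h$ be a class
with at least two points. Every chord of $\Theta_t$ with image in $h$ lies in a class,
because $t\notin h$ if $U$ is a gap. Let $R$ be a $t$-region with inverse branch $\phi$.
Take $x\in\phi(h)$, and let $(x,y)$ be the hole of its class that begins at $x$.

We claim that $y\in\ol R$. Otherwise $y$ is in a hole $(z,w)$ of $\ol R$. The leaf $xy$
meets the chain of chords of $\Theta_t$ joining $z$ to $w$, necessarily at $x$ or $y$.
Hence $z\sim x$, although $z\in(x,y)$. This proves the claim.

Now $y$ equals $\phi(\si y)$ or is joined to it by a chain of chords of $\Theta_t$, so
$x\sim\phi(\si y)$. Since $\si y$ is the point of $h$ that follows $\si x$, the whole set
$\phi(h)$ lies in one class.

It remains to check that $C_t\subset U$ when $V$ is finite. This holds for some
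$t_0\in V$. What we have proved for $t_0$, with $h=V$, gives it for all $t\in V$.
\end{proof}

\subsection{The unicritical minor lamination}
Relations of the slice $\D=\0$ are called \emph{unicritical}. We use the following known
facts. They are due to Thurston \cite{thu} for $d=2$ (see also \cite[Section 1]{bot});
for general $d$ see \cite{bbs}.

\begin{enumerate}
\item[(U1)] The lamination $\uml_d$ consists of the edges of the classes of a closed
equivalence relation whose classes are finite and have disjoint convex hulls. These
classes are the finite value sets, the periodic leaves, and the remaining periodic
points. Finite value sets contain no periodic points.
\item[(U2)] The non-trivial unicritical relations with a value gap correspond bijectively
to the periodic leaves $r$ of $\uml_d$. The value gap $V(r)$ is periodic, has the same
period as the endpoints of $r$, and lies in $\ol{H(r)}$. All its edges are leaves of
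$\uml_d$ and eventually map to $r$, which is its only periodic edge.
\item[(U3)] (Central Strip Lemma.) If $m$ is a minor and $H(m)=(p,q)$, then $m$ persists
at every $t\in(p,q]$, and no image of $m$ has an endpoint in $(p,q)$.
\item[(U4)] In a unicritical relation, a class with three or more points that never maps
to a critical class eventually maps to a periodic one. The edges of a periodic class
belong to one cycle of chords. Hence every diagonal of such a class has two images that
cross.
\item[(U5)] Periodic leaves are dense in $\uml_d$. The center of the disk is inside an
infinite gap of $\uml_d$, and every periodic leaf is an edge of an infinite gap lying
behind it. All edges of infinite gaps of $\uml_d$ are periodic.
\end{enumerate}

\section{Pullback laminations and offsprings: proof of Theorem A}

A \emph{seed} is a family $\Gamma\supset\D$ of pairwise non-crossing chords such that
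$\si(\gamma)\in\Gamma$ for all $\gamma\in\Gamma\sm\D$. Its \emph{domain} $T$ is the set
of parameters $t$ at which all its chords persist. For $t\in T$, let $\Lambda_t$ consist
of $\Gamma$ and all iterated $t$-pullbacks of its chords. The \emph{depth} of
$\ell\in\Lambda_t$ is the least $n$ with $\si^n(\ell)\in\Gamma$. If $t$ is tame, let
$\Lambda_t^+$ be obtained from $\Lambda_t$ by adding the edges of $C_t$ and their
iterated $t$-pullbacks.

\begin{prop}\label{p:pullback}
For $t\in T$, the chords of $\Lambda_t$ do not cross, and they generate a relation
$\sim_t$. If $t$ is tame, then $\Lambda_t^+$ generates a relation $\sim_t^+$ of the
slice, whose value set is the class of $t$.
\end{prop}

\begin{proof}
Let $\Lambda$ be either family. Each chord of $\Lambda$ either lies in a $t$-region, or
belongs to $\Theta_t$ and has no periodic endpoint. Two crossing chords of $\Lambda$
would lie in the same $t$-region, so their images would cross too. Iterating, we would
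reach a chord of $\Theta_t$ or two chords of $\Gamma$, a contradiction. The inverse
branches show that $\Lambda$ is sibling invariant. By Theorem~\ref{t:bmov}, it remains to
prove that if $xy\in\ol\Lambda$ and $x$ is periodic, then so is $y$.

Only finitely many chords of $\Lambda$ become critical within a given number of steps,
and they have no periodic endpoints. Hence $xy=\lim x_iy_i$, where each of the first $i$
images of $x_iy_i$ lies in a $t$-region. Replace every point $z$ of the circle by two
consecutive points $z^-$, $z^+$, and put $\si(z^\pm)=(\si z)^\pm$. Assign $z^+$ to the
$t$-region of $z$, and $z^-$ to the $t$-region of the points just before $z$. On each
doubled region, $\si$ is still injective and preserves the cyclic order.

Passing to a subsequence, assume that either all $x_i$ precede $x$ or none does. Put
$\hat x=x^-$ or $\hat x=x^+$ accordingly, and define $\hat y$ in the same way. Then
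$\hat x$ and $\hat y$ visit the same sequence of regions. Let $K$ be the set of all
doubled points with this itinerary, and let $f=\si^N$, where $N$ is the period of $x$.
The map $f:K\to K$ is injective, preserves the cyclic order and fixes $\hat x$. Therefore
the sequence $f^n(\hat y)$ is monotone in $K\sm\{\hat x\}$, and $f^n(y)$ converges to a
fixed point of $f$. This point is repelling, so both sequences are eventually constant.
By injectivity, $f(\hat y)=\hat y$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\ell$ be an offspring of $\gamma$ at $a$. The set $\D$ and the non-degenerate images
of $\gamma$ form a seed whose domain contains $a$, and $\ell\in\Lambda_a$. Hence $\ell$
lies in the value set of $\sim_a^+$. The free critical class is not periodic, so the
value set never maps to it. We record that
\begin{equation}\label{e:avoid}
\text{no image of an offspring at $a$ has an endpoint in $C_a$.}
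\end{equation}

Let $\D=\0$. The images of $\ell$ do not cross. By (U4), $\ell$ is an edge of the value
set, that is, a minor. Finally, let $m$ be a minor, and let $a\in H(m)$ eventually map to
an endpoint of $m$. By (U3), the point $a$ is not periodic, hence tame, and $m$ persists
at $a$. So $m$ has an offspring at $a$. It does not cross $m$, so it lies behind $m$.
\end{proof}

Conversely, let $\D=\0$, and let a minor $\ell\le m$, $\ell\ne m$, eventually map onto
$m$. By (U3) it is not periodic, so it lies in a finite value set. This set is not
periodic, so $\ell$ is disjoint from $m$. By (U3), $\ell$ persists at the terminal point
of $H(\ell)$. Thus $\ell$ is an offspring of $m$ at a point of $H(m)$, as stated in the
Introduction.

\section{Pieces and the transfer of pullbacks}

Fix a seed $\Gamma$ with domain $T$. For a chord $\ell$ and a point $t$, label the
endpoints $a$, $b$ of $\ell$ so that $t\notin(a,b]$, and put $H_t(\ell)=(a,b)$. We say
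that $\ell$ \emph{separates $s$ from $t$} if $s\in(a,b]$, that is, if
$H_s(\ell)\ne H_t(\ell)$. The $t$-pullbacks of $\ell$ in $W$ join each preimage of $a$ in
$W$ to the next preimage of $b$ in $W$. The other pullbacks do not depend on $t$.
Therefore
\begin{equation}\label{e:stable}
\parbox{0.82\textwidth}{a $t$-pullback of $\ell$ fails to be an $s$-pullback if and only
if it lies in $W$ and $\ell$ separates $s$ from $t$.}
\end{equation}
For $t\in T$ define the \emph{piece}
\[
Z_t=\uc\sm\bigcup_{\ell\in\Lambda_t}H_t(\ell).
\]
It contains $t$. The arcs $H_t(\ell)$ are pairwise nested or disjoint, so each hole of
$Z_t$ is an increasing union of them. Hence $Z_t$ is a point, a leaf or a gap of
$\ol{\Lambda_t}$.

\begin{lemma}\label{l:same}
Let $t\in T$. If no chord of $\Lambda_t$ separates $s$ from $t$, then $s\in T$,
$\Lambda_s=\Lambda_t$ and $Z_s=Z_t$. This is the case if $s$ is a left limit point of
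$Z_t$. For any other $s\in T$, the pieces $Z_s$ and $Z_t$ lie on opposite closed sides of
a chord.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:stable} by induction on the depth, and the second
from the definitions. For the third, take a chord of $\Lambda_t$ of least depth that
separates $s$ from $t$. By \eqref{e:stable} it also belongs to $\Lambda_s$.
\end{proof}

\begin{lemma}\label{l:piece}
For $t\in T$, the relation $\sim_t$ belongs to the slice.
\begin{enumerate}
\item If $Z_t$ is at most countable, then the value set is finite and contains $Z_t$,
and $t$ is tame.
\item Otherwise the value set is the perfect part $V_t$ of $Z_t$. The points of $Z_t$ in
the closure of any hole of $V_t$ are finite in number and equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a leaf or a gap of $\ol{\Lambda_t}$, and let $x,y\in G$. The image of
$G\cap[x,y]$ in the compact metrizable space $\uc/{\sim_t}$ is connected, because the
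endpoints of each hole are equivalent. So if $G\cap[x,y]$ is at most countable, then it
lies in one class and is finite. On the other hand, a finite chain of leaves cannot join
$x$ to $y$ if both $(x,y)$ and $(y,x)$ contain infinitely many points of $G$. Thus either
$G$ lies in a class, or its perfect part is an infinite gap of $\sim_t$.

(1) No leaf of $\ol{\Lambda_t}$ crosses an edge of $C_t$ or meets its interior. Hence
$C_t$ lies in a leaf or gap $G$, all but finitely many points of which are in $W$. Let
$u\in G\cap W$. If $\si u\in H_t(\ell)$ with $\ell\in\Lambda_t$, then the pullback of
$\ell$ in the $t$-region of $u$ crosses the chord from $u$ to the next point of $C_t$.
This is impossible, so $\si(G\cap W)\subset Z_t$. Thus $G$ is at most countable, and
$C_t$ lies in a class. That class is not periodic, so $t$ is tame. The value set is the
class of $t$, which contains $Z_t$.

(2) By the first paragraph, $V_t$ is a gap of $\sim_t$, and the claim about holes holds.
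If $s\in V_t$ is two-sided, then $\Lambda_s=\Lambda_t$, so $C_s$ lies in a leaf or gap of
$\ol{\Lambda_t}$. Since the sets $C_s$ alternate, they all lie in the same gap. Its
perfect part $U$ contains all but countably many of them. Therefore $U$ has degree $k$,
and $\si(U)=V_t$.
\end{proof}

The next two lemmas compare offsprings with the pullbacks taken for a single parameter.

\begin{lemma}\label{l:outside}
Let $t\in T$, and let $\ell$ be an offspring at $a$ of a chord of $\Gamma$. Then either
$\ell\in\Lambda_t$, or there is $j\ge1$ such that $\si^j(\ell)\in\Lambda_t$ and
$a\in H_t(\si^j\ell)$. In the second case $\ell$ lies in the closure of that arc.
\end{lemma}

\begin{proof}
Let $j$ be the least integer with $\si^j(\ell)\in\Lambda_t$, and suppose that $j\ge1$.
Then $\si^{j-1}(\ell)$ is an $a$-pullback but not a $t$-pullback of $\si^j(\ell)$. By
\eqref{e:stable}, it lies in $W$, and $\si^j(\ell)$ separates $a$ from $t$. By
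\eqref{e:avoid}, $a$ is not an endpoint of $\si^j(\ell)$. So $a\in H_t(\si^j\ell)$. The
last claim holds because $\ell$ does not cross $\si^j(\ell)$.
\end{proof}

\begin{lemma}\label{l:transfer}
Let $s,t\in T$, and let $\ell_0\in\Lambda_t$ separate $s$ from $t$. Then some image
$\ell=\si^i(\ell_0)$, $i\ge0$, is an offspring of a chord of $\Gamma$ and satisfies
$H_t(\ell)\supset H_t(\ell_0)$.
\end{lemma}

\begin{proof}
Since $s,t\in T$, it follows from \eqref{e:stable} that
\begin{equation}\label{e:dagger}
\text{if $\gamma\in\Gamma$ lies in $W$, then $\si(\gamma)$ does not separate $s$ from $t$.}
\end{equation}
Let $n$ be the depth of $\ell_0$. Among the chords $\si^i(\ell_0)$, $0\le i\le n$, that
separate $s$ from $t$, choose the chord $\ell$ with the largest arc $H_t(\ell)=(a,b)$.
These arcs are nested, so the choice makes sense.

We claim that $a$ is tame. Otherwise $a$ has a periodic preimage in $W$. Then $\ell$ is
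periodic, since it lies in a class of $\sim_t$, and so its whole cycle is in $\Gamma$. The
predecessor of $\ell$ in this cycle has an endpoint in $W$, hence lies in $W$. This
contradicts \eqref{e:dagger}.

Next, let $j\ge1$ be such that the chord $\si^{j-1}(\ell)$ lies in $W$, and put
$\ell'=\si^j(\ell)$. If $a$ were an endpoint of $\ell'$, then the class of $a$ would be
periodic, and $\si^{j-1}(\ell)$ would have a periodic endpoint in $C_a$. So $a$ is not an
endpoint of $\ell'$. If $\ell'$ separated $a$ from $t$, we would therefore have
$a\in H_t(\ell')$. This arc would strictly contain $(a,b)$, and $\ell'$ would separate
$s$ from $t$. That contradicts either the choice of $\ell$ or \eqref{e:dagger}.

By \eqref{e:stable}, every image of $\ell$ lies in an $a$-region until the orbit reaches
$\D$. So $\si^n(\ell_0)$ persists at $a$, and $\ell$ is its offspring at $a$.
\end{proof}

Together with Lemma~\ref{l:piece}, the following theorem describes how the offsprings of
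an arbitrary seed cut its domain.

\begin{theorem}\label{t:seed}
Let $t\in T$. No offspring of a chord of $\Gamma$, and no limit of such offsprings, meets
the interior of $Z_t$. Every edge of $Z_t$ that bounds a hole meeting $T$ is in the
closure of the set of these offsprings.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{l:outside}. Let a hole $J$ of $Z_t$ contain
$s\in T$. Write $J$ as an increasing union of arcs $H_t(\ell_i)\ni s$ with
$\ell_i\in\Lambda_t$. Lemma~\ref{l:transfer} gives offsprings $\ell_i'\in\Lambda_t$ with
$H_t(\ell_i)\subset H_t(\ell_i')\subset J$. They converge to the edge bounding $J$.
\end{proof}

\section{Non-renormalizable minors and baby laminations: proof of Theorem B}

In this section $\D\ne\0$. The notation $\Lambda_t$, $Z_t$, $V_t$, $\sim_t$ refers to
the seed $\Gamma=\D$, whose domain is $\uc$. By Theorem~\ref{t:seed}, all edges of all
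pieces belong to $\ofl(\D)$.

\subsection{Non-renormalizable minors}

\begin{lemma}\label{l:locate}
Let $\sim^*$ be a relation of the slice with value set $V^*$, and let $m$ be an edge of
$V^*$. Then there is $t$ such that ${\sim_t}\subset{\sim^*}$ and $m$ is an edge of
$Z_t$, an edge of $V_t$, or a diagonal of $V_t$. If $V^*$ is infinite, then
$V^*\subset V_t$.
\end{lemma}

\begin{proof}
For every regular $t\in V^*$, Lemma~\ref{l:closed} shows that all chords of $\Lambda_t$
lie in classes of $\sim^*$. Hence ${\sim_t}\subset{\sim^*}$. If $V^*$ is infinite, take
any regular $t$. Since $t$ is two-sided, each arc $H_t(\ell)$ with $\ell\in\Lambda_t$ is
contained in a hole of $V^*$. So $V^*\subset Z_t$, and hence $V^*\subset V_t$.

Let $V^*$ be finite. Write $m=uv$, where $(u,v)$ is a hole of $V^*$, and take $t=v$.
Suppose that $u\in H_t(\ell)$ for some $\ell\in\Lambda_t$. As $\ell$ does not cross $m$,
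we must have $H_t(\ell)=(v,y)$ with $y\in(u,v)$. But then $y\in V^*$, a contradiction.
Thus $u,v\in Z_t$.

If $(u,v)$ is disjoint from $Z_t$, then $m$ is an edge of $Z_t$. Otherwise take
$w\in Z_t\cap(u,v)$. It is not equivalent to $u$, so case (2) of Lemma~\ref{l:piece}
holds. If $u$ were in a hole $(x,y)$ of $V_t$, then we would have $y\sim_t u$ and
$y\in(u,w)$, which is impossible. Hence $u\in V_t$, and similarly $v\in V_t$.
\end{proof}

\begin{proof}[Proof of Theorem B, parts (1) and (2)]
By Lemmas~\ref{l:same}, \ref{l:piece} and~\ref{l:locate}, the maximal value gaps are the
sets $V_t$, and their interiors are disjoint. A minor is a diagonal of one of them if it
meets its interior. Any other minor is an edge of some $Z_t$ or of some $V_t$. By
Lemma~\ref{l:piece}, the endpoints of an edge of $V_t$ are joined by finitely many edges
of $Z_t$. This proves (2). By Theorem~\ref{t:seed}, no chord of $\ofl(\D)$ meets the
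interior of a value gap.

Suppose that offsprings $\ell$ at $a$ and $\ell'$ at $a'$ cross. Then
$\ell\notin\Lambda_{a'}$. By Lemma~\ref{l:outside}, $\ell$ lies in the closure of
$H_{a'}(\si^j\ell)$ for some $j\ge1$ with $\si^j(\ell)\in\Lambda_{a'}$. The chord $\ell'$
has an endpoint in this open arc, which cannot be $a'$. Since $\ell'$ does not cross
$\si^j(\ell)$, the point $a'$ is an endpoint of $\si^j(\ell)$. Symmetrically, $a$ is an
endpoint of a chord $\si^{j'}(\ell')\in\Lambda_a$. Therefore $\si^j(a)\sim_a a'$ and
$\si^{j'}(a')\sim_a a$, and $a$ is periodic. This is impossible, because $a$ eventually
maps to an endpoint of a chord of $\D$. So offsprings do not cross, and neither do their
limits.

It remains to join the endpoints of an offspring $\ell$ by non-renormalizable minors. By
Theorem A, $\ell$ lies in a finite set $g$ all of whose edges are minors. Choose $g$ of
least cardinality. Suppose that an edge of $g$ is a diagonal of a maximal value gap $V$.
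The chord $\ell$ lies in the closure of a hole of $V$. The edge $e$ of $V$ bounding that
hole is between $\ell$ and the diagonal, and by (2) it crosses no minor. Hence the
endpoints of $e$ belong to $g$. Cut $g$ along the minor $e$ and keep the part containing
$\ell$. This gives a smaller set with the same properties, a contradiction. So all edges
of $g$ are non-renormalizable.
\end{proof}

\subsection{Baby laminations}
Let $V=V_t=\si(U)$ be a maximal value gap, and write $\sim$ for $\sim_t$. By
Lemmas~\ref{l:same} and~\ref{l:locate}, a minor that is a diagonal of $V$ is an edge of
the value set of a relation ${\sim^*}\supset{\sim}$.

Suppose that $U$ is not periodic. Then all gaps in the orbit of $V$ have degree one. So
$V$ eventually maps to a Siegel gap, and diagonals map to diagonals. Every diagonal of
$V$ therefore has crossing images, and cannot be a leaf of $\sim^*$. This proves the
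first claim of Theorem B(3).

From now on, $U$ has period $N$. Identify $\uc_V$ with $\uc$ so that $\si^N$ induces
$\si_k$, and put $\xi=\xi_V$. The map $\si^{N-1}$ induces a homeomorphism
$\uc_V\to\uc_U$.

\begin{lemma}\label{l:restrict}
Let ${\sim^*}\supset{\sim}$ be a relation of the slice whose value set $V^*$ meets $V$.
Then the non-empty sets $\xi(g\cap V)$, where $g$ is a class of $\sim^*$, are the classes
of a unicritical relation of degree $k$. Its value set is $\xi(V^*\cap V)$. The edges of
this set are the $\xi$-images of those edges of $V^*$ that are diagonals of $V$.
\end{lemma}

\begin{proof}
For a gap $G$ in the cycle of $V$, call $\xi_G(g\cap G)$ the \emph{trace} of $g$. Edges
of $G$ lie in classes of $\sim^*$. Hence the non-empty traces are the classes of a closed
equivalence relation on $\uc_G$, and they are finite with disjoint convex hulls.

Let $(x,y)$ be the $\xi_G$-preimage of a hole of the trace of $g$. Then $x,y\in g$, the
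point $x$ is a right limit point of $G$, and $y$ is a left limit point. The arc $(x,y)$
is a hole of $g$. Indeed, a point of $g$ in it would be cut off from $x$ by an edge of
$G$ lying in $(x,y)$, and that edge would then lie in $g$. So $(\si x,\si y)$ is a hole
of $\si(g)$. Its endpoints are a right and a left limit point of $\si(G)$, so it projects
to a hole of the trace of $\si(g)$. Going around the trace, we see that traces map onto
traces, and holes correspond to holes. Thus the traces on $\uc_V$ form a
$\si_k$-invariant relation, and $\si^{N-1}$ carries them to the traces on $\uc_U$.

Let $U^*$ be the free critical set of $\sim^*$. If it is finite, take $s\in V^*\cap V$.
By Lemma~\ref{l:closed}, $U^*$ contains all preimages of $s$ in $\ol W$. So its trace
contains all $k$ preimages of $\xi(s)$ in $\uc_U$. If $U^*$ is infinite, then
$U^*\subset U$, and $\xi_U(U^*)$ is an infinite gap of degree $k$ of the traces. In both
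cases the relation on $\uc_V$ is unicritical, with value set $\xi(V^*\cap V)$.

The claim about edges follows from the second paragraph if $V^*$ is finite, and from
$V^*\subset V$ if $V^*$ is infinite.
\end{proof}

\begin{proof}[End of the proof of Theorem B(3)]
By Lemma~\ref{l:restrict}, (U1) and (U2), every minor that is a diagonal of $V$ projects
to a leaf of $\uml_k$. Conversely, let $\bar m$ be a leaf of $\uml_k$. By
Lemma~\ref{l:restrict}, it suffices to find ${\sim^*}\supset{\sim}$ such that $\bar m$ is
an edge of $\xi(V^*\cap V)$.

Suppose that $\bar m$ is not periodic. Take a left limit point $s$ of $V$ such that
$\xi(s)$ is an endpoint of $\bar m$. Then $s$ is not periodic, hence tame, and
$\Lambda_s=\Lambda_t$. Put ${\sim^*}={\sim_s^+}$. The set $\xi(V^*\cap V)$ is a finite
value set containing $\xi(s)$. By (U1), it has $\bar m$ as an edge.

Suppose that $\bar m$ is periodic, and let $(u,v)=\xi^{-1}(H(\bar m))$. Each fiber of
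$\xi$ contains exactly one right and one left limit point of $V$, and $\si^N$ preserves
both types. So $u$ and $v$ are periodic. The arc $H(\bar m)$ is a hole of a class of the
unicritical relation with value gap $V(\bar m)$. Therefore the $\si^N$-images of $uv$ are
edges of $\xi$-preimages of classes of that relation, and they do not cross. The same
holds in the other gaps of the cycle. Thus $\D$ and the orbit of $uv$ form a finite seed
$\Gamma'$.

Let $s\in V\cap(u,v)$ be regular and not periodic. By (U3), the images of $\bar m$ do not
cross the set $C_{\xi(s)}$ of the map $\si_k$. Hence the images of $uv$ do not cross
$\Theta_s$. They also have no endpoints on $\Theta_s$, so $s$ is in the domain of
$\Gamma'$. Such points $s$ accumulate on $v$ from the left. By \eqref{e:stable}, the
domain of a finite seed is a finite union of arcs $(x,y]$, so it contains $v$.

Let $\sim^*$ be generated by the iterated $v$-pullbacks of $\Gamma'$. It contains $\sim$,
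because $\Lambda_v=\Lambda_t$. The periodic preimage of $v$ lies in $U$, hence in $W$, so
$v$ is not tame. By Lemma~\ref{l:piece}, $V^*$ is an infinite gap contained in
$V\cap[u,v]$, and it meets the class of $v$. So $\xi(V^*)=V(r)$ with $r\le\bar m$. In the
relation given by Lemma~\ref{l:restrict}, the periodic class containing $\bar m$ meets
$V(r)$. It therefore contains an edge of $V(r)$, which must be $r$. By (U4), $r$ is an
image of $\bar m$, and (U3) gives $r=\bar m$.
\end{proof}

\subsection{An example}\label{ss:example}
Let $d=4$ and $\D=\{\ol{\frac1{16}\frac5{16}},\ol{\frac{19}{48}\frac{31}{48}}\}$. Let
$K\subset[\frac23,1]$ be the Cantor set of points with base-$4$ digits $2$ and $3$, and
let $t\in K$ be two-sided. The set $Y=K\cup\{\frac13\}$ is forward invariant, lies in the
interior of $W$ in $\uc$, and contains $C_t$. If a chord of $\Lambda_t$ had points of $Y$
on both sides, then so would its image. No chord of $\D$ does, so $Y\subset Z_t$.

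The fixed points $0$, $\frac13$, $\frac23$ lie in one $t$-region. The iterated pullbacks
of the two chords of $\D$ in this region converge to $\ol{0\frac13}$ and
$\ol{\frac13\frac23}$. Hence $Z_t\cap[0,\frac23]=\{0,\frac13,\frac23\}$. The chord
$\ol{\frac23\,0}$ is thus an edge of $V_t$ and a diagonal of $Z_t$. It is a
non-renormalizable minor, and by Theorem~\ref{t:seed} it is not in $\ofl(\D)$.

\section{Offsprings of an arbitrary minor: proof of Theorem C}

Let $\D=\0$. Fix a minor $m$, and put $H(m)=(p,q)$ and $I=(p,q]$. By (U3), the forward
orbit $\Gamma$ of $m$ is a seed whose domain contains $I$. Let $\mathcal O$ be the closure
of the set consisting of $m$ and those offsprings of chords of $\Gamma$ that lie behind
$m$. By Theorem A, $\mathcal O\subset\uml_d$. We will use the following observation. If a
minor $uv\le m$ differs from $m$, and $(u,v)$ is a hole of its $\uml_d$-class, then
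$v\in I$.

\begin{lemma}\label{l:C1}
If a minor $m'\le m$ meets the interior of no $V(r)$ with $r\le m$, then
$m'\in\mathcal O$.
\end{lemma}

\begin{proof}
Assume that $m'\ne m$. Write $m'=uv$, where $(u,v)$ is a hole of the $\uml_d$-class of
$m'$, and put $t=v\in I$. Then $Z_t\subset[p,q]$. Every edge of $Z_t$ other than $m$ has
an endpoint in $(p,q)$, so it bounds a hole meeting $I$. By Theorem~\ref{t:seed}, all
edges of $Z_t$ are in $\mathcal O$. We show that $m'$ is one of them.

Suppose that $u\in H_t(\ell_0)$ for some $\ell_0\in\Lambda_t$. This arc meets $I$, so
Lemma~\ref{l:transfer} gives an offspring $\ell$ with $u\in H_t(\ell)$. Being a minor,
$\ell$ does not cross $m'$. So $\ell=vy$ with $y\in(u,v)$, contrary to the choice of
$(u,v)$. Thus $u,v\in Z_t$. In case (1) of Lemma~\ref{l:piece}, the piece $Z_t$ lies in
the $\uml_d$-class of $v$, and $m'$ is an edge of $Z_t$.

In case (2) we have $V_t=V(r)$ with $r\le m$, and it suffices to prove that $Z_t=V(r)$.
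The endpoints of $r$ are joined by a chain of edges of $Z_t$, which are leaves of
$\uml_d$. By (U1) this chain is $r$ itself, so $r\in\ol{\Lambda_t}$. Take a two-sided
point $s\in V(r)$, so that $\Lambda_s=\Lambda_t$. By (U2), every edge $e$ of $V(r)$ is an
iterated $s$-pullback of $r$. The inverse branches are continuous except at $s$, which is
not an endpoint of a leaf of $\sim_t$. Hence $e\in\ol{\Lambda_t}$, and $e$ is an edge of
$Z_t$.
\end{proof}

\begin{lemma}\label{l:C2}
The sets $\mathcal O$ and $\ofl(m)$ coincide.
\end{lemma}

\begin{proof}
The inclusion $\ofl(m)\subset\mathcal O$ was shown after the proof of Theorem A. If $m$
is periodic, the opposite inclusion is clear. So let $m$ be non-periodic. For $t\in I$,
let $\Lambda_t^0$ consist of $m$ and its iterated $t$-pullbacks.

First let $r=uv$ be a periodic minor with $H(r)=(u,v)\supset[p,q]$. We claim that the
cycle of $r$ lies in $\ol{\Lambda^0_t}$. Let $u_nv_n$ be the chord of this cycle with
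$\si^n(u_n)=u$ and $\si^n(v_n)=v$. By (U3), it is an $n$-fold $t$-pullback of $r$, and
$u_n,v_n\notin(u,v)$. Put $A_0=[u,p]$ and $B_0=[q,v]$. Let $A_n$ be the closed arc of
length $d^{-n}|A_0|$ that begins at $u_n$, and let $B_n$ be the closed arc of length
$d^{-n}|B_0|$ that ends at $v_n$.

For $n\ge1$ neither arc contains $t$, since otherwise $A_n\supset[u,t]\supset A_0$ or
$B_n\supset[t,v]\supset B_0$. Hence the inverse branches are continuous on $A_n$ and
$B_n$. They are continuous on $A_0$ and $B_0$ too, because $p<t\le q$. By induction, the
$n$-fold pullback of $m$ along the cycle of $r$ has its endpoints in $A_n$ and $B_n$. This
proves the claim.

Let $\hat m$ be the edge of the $\uml_d$-class of $m$ that has the whole class behind it.
By (U1) and (U5), no gap of $\uml_d$ is attached to the outer side of $\hat m$, and
$\hat m$ is a limit of periodic minors $r$ as above. So all images of $\hat m$ lie in
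$\ol{\Lambda_t^0}$. By (U4), these include $\si^n(m)$ for all large $n$.

Now let $\ell\le m$, $\ell\ne m$, be an offspring of a chord of $\Gamma$, and let $g$ be
its $\uml_d$-class. Write $\ell=ab$, where $(a,b)$ is a hole of $g$, and take
$t=b\in I$. The relation $\sim_t^+$ has value set $g$. The chords $\si^j(\ell)$ avoid its
critical class, and for $j\ge1$ they avoid $g$. So $\ell$ is obtained from $\si^n(\ell)$
by inverse branches that are continuous at the endpoints involved. Taking $n$ large, we
get $\ell\in\ol{\Lambda_t^0}$.

If $\ell\in\Lambda_t^0$, then $\ell\in\ofl(m)$. Otherwise $\ell=\lim\ell_i$ with distinct
$\ell_i\in\Lambda_t^0$. These chords lie in classes of $\sim_t^+$, so we may assume that
they lie in one hole $J$ of $g$ bounded by $\ell$. Fix $s\in J\cap I$. For large $i$, the
chord $\ell_i$ separates $s$ from $t$. Let $\ell_i'$ be its image given by
Lemma~\ref{l:transfer}. It also separates $s$ from $t$, so it has an endpoint in $(p,q)$
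and is not in $\Gamma$. Thus $\ell_i'\in\Lambda_t^0$, and $\ell_i'\in\ofl(m)$.

If $\ell_i'$ lay in $g$, then $H_t(\ell_i')$ would contain $J$. This is impossible for
$J=(a,b)$, as $t=b$. For $J=(b,a)$ it would force $\ell_i'=\ell\notin\Lambda_t^0$. So
$\ell_i'$ is disjoint from $g$, and $H_t(\ell_i)\subset H_t(\ell_i')\subset J$. Therefore
$\ell_i'\to\ell$, and $\ell\in\ofl(m)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(1) By Lemmas~\ref{l:C1} and~\ref{l:C2}, we only need to show that a minor $\ell\le m$
that eventually maps onto $m$ cannot meet the interior of $V(r)$ with $r\le m$. Suppose
that it does. Since minors do not cross, $\ell$ is a diagonal of $V(r)$. The orbit of
$\ell$ returns to $V(r)\subset[p,q]$ infinitely often. By (U3), it eventually does so
only as the chord $m$, which is then an edge of $V(r)$.

So some image $\ell'$ of $\ell$ is a diagonal of the critical gap, and its endpoints have
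the same image $z$ in the circle $\uc_{V(r)}$. Choose a two-sided point
$s\in V(r)\cap H(\ell)$ that does not project to $z$. Then $\ell'$ crosses an edge of
$C_s$. But $\ell$ persists at $s$ by (U3), a contradiction.

(2) Suppose that the closure contains all minors, and let $m'$ be a satellite. It is
isolated in $\uml_d$, so $m'\le m$ and $\si^n(m')=m$ for some $m\in S$ and $n\ge0$. Since
$m'$ is periodic, it is an image of $m$. By (U3), $m'=m\in S$.

Conversely, let $S$ contain all satellites. By (U5), it suffices to consider a periodic
minor $m'$. If $m'$ is a diagonal of $V(r)$, then the period of $V(r)$ divides that of
the endpoints of $m'$. So there are finitely many such minors $r$, and they are nested.
Let $G$ be the gap of $\uml_d$ attached behind the innermost one, or the central gap if
there is none. Then $m'\le m$ for an edge $m$ of $G$ that has $G$ on its outer side. By
(U5), $m$ is a satellite. By the choice of $G$, the minor $m'$ is not a diagonal of any
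$V(r)$ with $r\le m$. Part (1) now gives $m'\in\ofl(m)$.
\end{proof}

\end{document}
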